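\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcounter{condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newenvironment{Condition}{\begin{trivlist}\refstepcounter{condition}\item[ \textbf{Condition}~\textbf{\thecondition.}]\itshape}{\end{trivlist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathds{R}}
\newcommand{\E}{\mathds{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of the Strong Feller Property for SDEs with Functional, Locally Unbounded Drift}
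\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract}. Bachmann proved the strong Feller property for the segment process of a non-degenerate SDE whose path-dependent drift may be discontinuous and locally unbounded. We give a short proof under the same hypotheses. It rests on a coupling, built from one Lipschitz equation, whose meeting time shrinks with the distance between the initial segments. Beyond textbook stochastic calculus, the only input is Krylov's estimate. Continuity is obtained in total variation. The same coupling gives the accompanying stability theorem without Zvonkin's transformation.
\end{abstract}

\section{Introduction}
Fix $r>0$ and let $\Co:=C([-r,0],\R^d)$ carry the supremum norm $\norm{\cdot}_\infty$. The subject of this note is the equation
\begin{equation}\label{eq}
\dd X(t)=B(t,X)\dd t+\sigma(t,X(t))\dd W(t),\qquad X_0=x\in\Co.
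\end{equation}
Here $X_t(s):=X(t+s)$, $s\in[-r,0]$, is the segment at time $t$, and $W$ is a Brownian motion in $\R^d$. The coefficients $B:\R_{\geq0}\times C(\R_{\geq-r},\R^d)\to\R^d$ and $\sigma:\R_{\geq0}\times\R^d\to\R^{d\times d}$ are measurable, and $B$ is non-anticipating.

For equations without memory, the theory of irregular drifts goes back to Zvonkin \cite{Zvonkin} and Veretennikov \cite{Ver}. Locally unbounded drifts are treated by Gy\"ongy and Mart\'inez \cite{GM}, Krylov and R\"ockner \cite{KR} and Zhang \cite{Zhang}.

For equations with a Lipschitz memory term, the strong Feller property on $\Co$ follows from the Harnack inequalities of Es-Sarhir, von Renesse and Scheutzow \cite{ERS} (additive noise) and of Wang and Yuan \cite{WY} (multiplicative noise). Bachmann added a singular term without memory in \cite{Ba17}, and in \cite{Ba18} he allowed the memory term itself to be singular. The argument of \cite{Ba18}, which develops a method of Maslowski and Seidler \cite{MS}, is the only proof of the latter result that we know. It applies the log-Harnack inequality of \cite{WY} to the drift-free equation and handles the discontinuities of $B$ by a convergence theorem from \cite{Ba17}. It also uses Krylov's estimate, exponential moment bounds and a stochastic Gronwall lemma.

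Of these tools we keep only Krylov's estimate. Given a solution $X$ starting from $x$ and a segment $y$ at distance $\eps$ from $x$, we consider
$$Y(t)=X(t)+(1-t/\eps)^+\,V(t),\qquad Y_0=y,$$
where $V$ solves a Lipschitz equation chosen so that $Y$ has diffusion coefficient $\sigma(t,Y(t))$. Then $Y=X$ from time $\eps$ on. For each $t>r$ the drifts $B(t,Y)$ and $B(t,X)$ are therefore \emph{equal} once $\eps$ is small, so the discontinuities of $B$ are never seen. A one-sided form of Girsanov's theorem, which needs no moment condition, shows that the law of $Y$ is close to that of the solution starting from $y$.

\begin{Notation}
For a path $\omega$ put $\norm{\omega}_t:=\sup_{-r\leq s\leq t}\abs{\omega(s)}$. The closed ball of radius $R$ about $0\in\R^d$ is $\mathcal{B}_R$, and $B_b(\Co)$ is the space of bounded Borel functions on $\Co$. Filtrations satisfy the usual conditions. A weak solution with initial segment $x$ is written $(X^x,W^x,\mathds{Q}^x)$; its probability space may depend on $x$, and its drift is required to be locally integrable in time almost surely.
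\end{Notation}

The hypotheses are those of \cite{Ba18}, with the same numbering. Inequalities involving $\omega$ are meant for all $\omega\in C(\R_{\geq-r},\R^d)$ and $t\in[0,T]$.

\begin{Condition}\label{C1}
To every $T>0$ belong $F\in L^{d+1}([0,T]\times\R^d)$ and $C_1,C_2\geq0$ such that
$$\int_0^t\abs{B(s,\omega)}^2\dd s\leq\int_0^t\abs{F(s,\omega(s))}\dd s+C_1\norm{\omega}_t^2+C_2.$$
\end{Condition}
\begin{Condition}\label{C2}
To every $T>0$ belongs $C_\sigma>0$ such that, for $t\leq T$ and $z,z'\in\R^d$,
$$C_\sigma^{-1}I\leq\sigma(t,z)\sigma(t,z)^\top\leq C_\sigma I,\qquad\norm{\sigma(t,z)-\sigma(t,z')}_{HS}\leq C_\sigma\abs{z-z'}.$$
\end{Condition}
\begin{Condition}\label{C3}
The drift splits as $B(t,\omega)=\tilde B(t,\omega)+b(t,\omega(t))$, where $b\in L^{2d+2}(\R_{\geq0}\times\R^d;\R^d)$ and, for some $r_0\in(0,r)$, the value $\tilde B(t,\omega)$ is determined by $\omega|_{[-r,t-r_0]}$.
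\end{Condition}
\begin{Condition}\label{C4}
$B(t,\cdot)$ is continuous whenever $t<r$. To every $T>0$ belong $\tilde F\in L^{d+1}_{loc}([0,T]\times\R^d)$ and measurable $G,H:\R_{\geq0}\to\R_{\geq0}$, with $G$ increasing and $H(R)/R\to\infty$ as $R\to\infty$, such that
$$\int_0^tH\big(\abs{B(s,\omega)}^2\big)\dd s\leq\int_0^t\abs{\tilde F(s,\omega(s))}\dd s+G(\norm{\omega}_t).$$
\end{Condition}
\begin{Condition}\label{C5}
The value $B(t,\omega)$ is determined by the segment $\omega_t$.
\end{Condition}

Our aim is the following theorem of \cite{Ba18}, stated here uniformly in $f$.

\begin{Theorem}[Strong Feller Property]\label{Feller}
Under \eqref{C1}, \eqref{C2}, \eqref{C4} and \eqref{C5}, any weak solutions $(X^x,W^x,\mathds{Q}^x)$, $x\in\Co$, satisfy
$$\lim_{y\to x}\ \sup_{f\in B_b(\Co),\,\abs{f}\leq1}\big|\E_{\mathds{Q}^y}f(X^y_t)-\E_{\mathds{Q}^x}f(X^x_t)\big|=0\qquad\text{for all }t>r,\ x\in\Co.$$
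\end{Theorem}

Its proof consists of Lemmas \ref{occupation} and \ref{comparison} and Section \ref{secFeller}. The other three results of \cite{Ba18} are not needed for it, but the same tools give them quickly, so we include them.

\begin{Theorem}[Existence]\label{existence}
Under \eqref{C1} and \eqref{C2}, every $x\in\Co$ is the initial segment of a global weak solution of \eqref{eq}, and uniqueness in law holds.
\end{Theorem}

\begin{Theorem}[Pathwise Uniqueness]\label{uniqueness}
Suppose that \eqref{C1}, \eqref{C2} and \eqref{C3} hold locally, that is, on each bounded set of times, points and paths. If $X$ and $\hat X$ solve \eqref{eq} up to a stopping time $\tau$, with the same $x$ and $W$, then almost surely they agree up to $\tau$.
\end{Theorem}

\begin{Theorem}[Stability]\label{stability}
Suppose that \eqref{C1}, \eqref{C2}, \eqref{C4} and \eqref{C5} hold and that \eqref{eq} has strong solutions $X^x$, $x\in\Co$, driven by one Brownian motion. Then
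\begin{align*}
\lim_{y\to x}\E\norm{X^y_t-X^x_t}_\infty^\gamma&=0\qquad\text{for }t\geq0,\ 0<\gamma<2,\\
\lim_{y\to x}\E\abs{f(X^y_t)-f(X^x_t)}&=0\qquad\text{for }t>r,\ f\in B_b(\Co).
\end{align*}
\end{Theorem}

\begin{Remark}\
\begin{enumerate}
\item If \eqref{C3} holds as well, as is assumed in \cite{Ba18}, the strong solutions in Theorem \ref{stability} exist by Theorems \ref{existence} and \ref{uniqueness} and the Yamada--Watanabe theorem.
\item Our coupling is a coupling by change of measure in the sense of Arnaudon, Thalmaier and Wang \cite{ATW}. Letting $Y$ carry the drift of $X$ is taken from \cite{ERS,WY}. For additive noise $V$ is constant and the construction is standard, see for instance \cite{Huang}. For multiplicative noise, \cite{Wang,WY} use a singular attracting drift, and our $Y$ contains one too, namely $(X(t)-Y(t))/(\eps-t)$. What we add is the substitution that removes this singularity, and the choice of a meeting time that tends to zero as $y\to x$. Total variation bounds for controlled copies of delay equations are also central in \cite{KS}.
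\item The stopping times in Lemma \ref{comparison} are those of Liptser and Shiryaev \cite{LS}, also used in \cite{Ba18}. Working with convergence of densities in probability is the idea of \cite{MS}. Lemma \ref{moments} follows \cite{GM,Ba18}.
\item We claim no new method for Theorem \ref{uniqueness}. Its proof is the Zvonkin argument of \cite{FF,Ba18}, with almost sure finiteness in place of exponential moments. It is the only place where Theorem \ref{PDE} is used.
\end{enumerate}
\end{Remark}

\section{Preliminary Estimates and Existence}
In this section \eqref{C1} and \eqref{C2} hold and $T>0$ is fixed. By a \emph{process with drift $\beta$} we mean a continuous adapted process $Y$ on $[-r,T]$ with deterministic initial segment and
$$\dd Y(t)=\beta(t)\dd t+\sigma(t,Y(t))\dd W(t),$$
where $\beta$ is progressively measurable and $\int_0^T\abs{\beta}\dd t<\infty$ almost surely. For such a process, Krylov's estimate (Theorem \ref{Krylov}) gives
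\begin{equation}\label{kry}
\E\int_0^\tau\abs{f(t,Y(t))}\dd t\leq N\Big(1+\E\int_0^\tau\abs{\beta}\dd t\Big)\norm{f}_{L^{d+1}([0,T]\times\R^d)}
\end{equation}
for all Borel functions $f$ and stopping times $\tau\leq T$, with $N=N(d,T,C_\sigma)$.

\begin{Lemma}\label{occupation}
Let $Y$ be a process with drift $\beta$ and put $\Lambda:=\norm{Y}_T+\int_0^T\abs{\beta}\dd t$. For $f\in L^{d+1}_{loc}([0,T]\times\R^d)$ and $K,R>0$,
$$\Prob\Big(\int_0^T\abs{f(t,Y(t))}\dd t>K\Big)\leq\Prob(\Lambda\geq R)+\frac{N(1+R)}{K}\norm{f}_{L^{d+1}([0,T]\times\mathcal{B}_R)}.$$
Hence this integral is almost surely finite, and it is bounded in probability over any family of processes for which $\Lambda$ is. In particular, $\int_0^T\abs{B(t,Y)}^2\dd t<\infty$ almost surely.
\end{Lemma}
\begin{proof}
Let $\tau:=T\wedge\inf\{t\geq0:\norm{Y}_t+\int_0^t\abs{\beta}\dd s\geq R\}$, so that $\tau=T$ on $\{\Lambda<R\}$. Apply \eqref{kry} to $f\1_{\mathcal{B}_R}$ and use Markov's inequality. The last claim follows from \eqref{C1} with $f=F$.
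\end{proof}

We write
$$a(t,\omega):=\sigma(t,\omega(t))^{-1}B(t,\omega),\qquad\Ex_W(c):=\exp\Big(\int_0^Tc^\top\dd W-\frac12\int_0^T\abs{c}^2\dd t\Big).$$
For $y\in\Co$ let $M$ be the strong solution of the Lipschitz equation $\dd M=\sigma(t,M(t))\dd W$, $M_0=y$. By Lemma \ref{occupation} we may define a measure $\mu^y$ on $C([-r,T],\R^d)\times C([0,T],\R^d)$ by
$$\mu^y(g):=\E\Big[\Ex_W\big(a(\cdot,M)\big)\,g\Big(M,\,W-\int_0^\cdot a(t,M)\dd t\Big)\Big].$$
It does not depend on the probability space, since $M$ is a strong solution. Its mass is at most $1$, since a positive local martingale is a supermartingale.

\begin{Lemma}\label{comparison}
Let $Y$ be a process with $Y_0=y$ and drift $\beta$, where $\int_0^T\abs{\beta}^2\dd t<\infty$ almost surely. Put
\begin{equation}\label{hU}
h(t):=\sigma(t,Y(t))^{-1}\big(\beta(t)-B(t,Y)\big),\qquad U:=W+\int_0^\cdot h\dd t.
\end{equation}
Then every Borel function $g$ with values in $[0,1]$ satisfies
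$$\big|\E g(Y,U)-\mu^y(g)\big|\leq\E\big(1-\Ex_W(-h)\big)^+.$$
In particular, for any weak solution with initial segment $y$, the pair $(X^y,W^y)$ has law $\mu^y$ up to time $T$.
\end{Lemma}
\begin{proof}
Put $c:=\sigma(\cdot,Y(\cdot))^{-1}\beta=a(\cdot,Y)+h$. Both summands are almost surely square integrable by Lemma \ref{occupation}. Let
$$\tau_n:=T\wedge\inf\Big\{t:\int_0^t\abs{c}^2\dd s\geq n\Big\},\qquad c_n:=c\1_{[0,\tau_n]}.$$
By Girsanov's theorem, $W^n:=W+\int_0^\cdot c_n\dd t$ is a Brownian motion under the equivalent probability measure $\Ex_W(-c_n)\,\Prob$. Let $M^n$ solve the drift-free equation driven by $W^n$, with $M^n_0=y$. Up to $\tau_n$ the process $Y$ solves the same Lipschitz equation. On $\{\tau_n=T\}$ we therefore have
$$Y=M^n,\qquad U=W^n-\int_0^\cdot a(t,M^n)\dd t,\qquad\Ex_W(-h)=\Ex_W(-c_n)\,\Ex_{W^n}\big(a(\cdot,M^n)\big).$$
The last identity follows by inserting $\dd W^n=\dd W+c\dd t$ and $h=c-a$ in the exponents. Thus $\E[\1_{\{\tau_n=T\}}\Ex_W(-h)g(Y,U)]\leq\mu^y(g)$. The events $\{\tau_n=T\}$ increase to a set of probability one, so $\E[\Ex_W(-h)g(Y,U)]\leq\mu^y(g)$, and hence
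$$\E g(Y,U)-\mu^y(g)\leq\E\big[(1-\Ex_W(-h))\,g(Y,U)\big]\leq\E\big(1-\Ex_W(-h)\big)^+.$$
Replacing $g$ by $1-g$ and using $\mu^y(1)\leq1$ gives the same bound for $\mu^y(g)-\E g(Y,U)$. For a weak solution, the drift is square integrable by Lemma \ref{occupation}, and $h=0$.
\end{proof}

The rest of this section is not used for Theorem \ref{Feller}.

\begin{Lemma}\label{moments}
Let $X$ be a process with $X_0=x$ whose drift equals $B(t,X)$ up to a stopping time $\tau\leq T$. Then
$$\E\norm{X}_\tau^2+\E\int_0^\tau\abs{B(t,X)}^2\dd t\leq C(1+\norm{x}_\infty^2),$$
where $C$ depends only on $d$, $T$ and the data in \eqref{C1} and \eqref{C2}.
\end{Lemma}
\begin{proof}
By further stopping and monotone convergence we may assume that $J:=\E\int_0^\tau\abs{B(t,X)}^2\dd t$ is finite. Put
$$\Gamma:=C_2+\int_0^\tau\abs{F(t,X(t))}\dd t,\qquad Z:=\sup_{t\leq\tau}\Big|\int_0^t\sigma(s,X(s))\dd W(s)\Big|.$$
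If $0\leq s\leq t\leq\tau$ and $t-s\leq(1+4C_1)^{-1}$, the Cauchy--Schwarz inequality and \eqref{C1} give
$$\norm{X}_t\leq\norm{X}_s+2Z+\sqrt\Gamma+\tfrac12\norm{X}_t.$$
Iterating a fixed number of times and using \eqref{C1} again, we get
$$\norm{X}_\tau^2+\int_0^\tau\abs{B(t,X)}^2\dd t\leq C(\norm{x}_\infty^2+Z^2+\Gamma).$$
Now $\E Z^2\leq4dC_\sigma T$ by Doob's inequality, and $\E\Gamma\leq C(1+\sqrt J)$ by \eqref{kry}. Take expectations and absorb $\sqrt J$ into the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Uniqueness is contained in Lemma \ref{comparison}. For existence, let $M$ start from $x$ and put $\tau_n:=T\wedge\inf\{t:\int_0^t\abs{a(s,M)}^2\dd s\geq n\}$. Under $\Prob_n:=\Ex_W(a(\cdot,M)\1_{[0,\tau_n]})\,\Prob$ the process $M$ has drift $B(t,M)$ up to $\tau_n$. Lemma \ref{moments} and Markov's inequality give $\Prob_n(\tau_n<T)\to0$, whence
$$\E\,\Ex_W(a(\cdot,M))\geq\Prob_n(\tau_n=T)\to1.$$
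So Girsanov's theorem applies and yields a weak solution up to time $T$, with law $\mu^x$. By uniqueness these laws are consistent in $T$. Under their projective limit the coordinate pair is a global weak solution.
\end{proof}

\section{The Strong Feller Property}\label{secFeller}

\begin{Proposition}\label{coupling}
Suppose that \eqref{C1}, \eqref{C2}, \eqref{C4} and \eqref{C5} hold. Let $(X,W,\Prob)$ be a weak solution with initial segment $x$, and let $T>0$. For every $y\in\Co$ with $0<\eps:=\norm{y-x}_\infty<1\wedge T$ there is, on the same space, a process $Y$ as in Lemma \ref{comparison} such that
$$Y_0=y,\qquad Y=X\text{ on }[\eps,T].$$
As $y\to x$, both $\norm{Y-X}_T$ and $\int_0^T\abs{h}^2\dd t$ tend to zero in probability, and
\begin{equation}\label{tv}
\sup_{0\leq g\leq1}\big|\E g(Y,U)-\mu^y(g)\big|\to0,
\end{equation}
where $h$ and $U$ are given by \eqref{hU}.
\end{Proposition}
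\begin{proof}
\emph{Construction.} Let $\varphi(t):=(1-t/\eps)^+$ and
$$\Sigma(t,v):=\frac{\sigma\big(t,X(t)+\varphi(t)v\big)-\sigma\big(t,X(t)\big)}{\varphi(t)}\quad\text{for }t<\eps,\qquad\Sigma(t,v):=0\quad\text{for }t\geq\eps.$$
This coefficient is progressively measurable, vanishes at $v=0$, and is Lipschitz in $v$ with constant $C_\sigma$, whatever the value of $\eps$. Hence
$$\dd V(t)=\Sigma(t,V(t))\dd W(t),\qquad V(0)=y(0)-x(0),$$
has a solution. By the inequalities of Doob and Gronwall, $V_*:=\sup_{t\leq T}\abs{V(t)}$ satisfies $\E V_*^2\leq2e^{8C_\sigma^2T}\eps^2$.

Define $Y:=y$ on $[-r,0]$ and $Y:=X+\varphi V$ on $[0,T]$. Then $Y=X$ on $[\eps,T]$, and $\norm{Y-X}_T\leq\eps+V_*\to0$ in probability. Since $\varphi(t)\Sigma(t,V(t))=\sigma(t,Y(t))-\sigma(t,X(t))$, the product rule shows that $Y$ is a process with the square integrable drift
$$\beta(t)=B(t,X)-\eps^{-1}\1_{\{t<\eps\}}V(t).$$
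With $\Delta(t):=\abs{B(t,X)-B(t,Y)}^2$ we obtain
\begin{equation}\label{cost}
\int_0^T\abs{h}^2\dd t\leq2C_\sigma\Big(\frac{V_*^2}{\eps}+\int_0^T\Delta\dd t\Big).
\end{equation}
The term $V_*^2/\eps$ has expectation $O(\eps)$.

\emph{The drift difference.} For $t<r$ we have $\Delta(t)\to0$ in probability, because $B(t,\cdot)$ is continuous. For $t>r$ we have $\Delta(t)=0$ as soon as $\eps\leq t-r$, by \eqref{C5}. So bounded convergence gives
\begin{equation}\label{truncated}
\E\int_0^T(\Delta\wedge4K)\dd t\to0\qquad\text{for every }K>0.
\end{equation}
Put $\eta(K):=\sup_{R\geq K}R/H(R)$, which tends to $0$ as $K\to\infty$. If $\Delta(t)>4K$, the larger of $\abs{B(t,X)}^2$ and $\abs{B(t,Y)}^2$ is at least $\Delta(t)/4>K$. For large $K$, condition \eqref{C4} therefore yields
$$\int_0^T\Delta\dd t\leq\int_0^T(\Delta\wedge4K)\dd t+4\eta(K)\big(I(X)+I(Y)\big),$$
where $I(\omega):=\int_0^T\abs{\tilde F(t,\omega(t))}\dd t+G(\norm{\omega}_T)$. Moreover,
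$$\norm{Y}_T+\int_0^T\abs{\beta}\dd t\leq\norm{X}_T+\int_0^T\abs{B(t,X)}\dd t+1+2V_*$$
is bounded in probability uniformly in $y$. By Lemma \ref{occupation}, so is $I(X)+I(Y)$. Letting first $y\to x$, using \eqref{truncated}, and then $K\to\infty$, we find that $\int_0^T\Delta\dd t\to0$ in probability.

\emph{Conclusion.} By \eqref{cost}, $\int_0^T\abs{h}^2\dd t\to0$ in probability. Then also $\int_0^Th^\top\dd W\to0$ and $\Ex_W(-h)\to1$ in probability. As $(1-\Ex_W(-h))^+\leq1$, its expectation tends to zero, and Lemma \ref{comparison} gives \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Feller}]
It is enough to consider $0\leq f\leq1$. Apply Proposition \ref{coupling} with $X=X^x$ and $T=t$, and put $g(\omega,w):=f(\omega_t)$. If $\eps\leq t-r$, then $Y_t=X^x_t$, so that $\E g(Y,U)=\E_{\mathds{Q}^x}f(X^x_t)$. By Lemma \ref{comparison}, $\mu^y(g)=\E_{\mathds{Q}^y}f(X^y_t)$. The theorem now follows from \eqref{tv}.
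\end{proof}

\section{Pathwise Uniqueness and Stability}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
By further stopping we may assume that $\tau\leq T$ and that both solutions stay in $\mathcal{B}_R$ up to $\tau$. Compose $\sigma(t,\cdot)$ with the nearest point projection onto $\mathcal{B}_R$ and set $b:=0$ outside $\mathcal{B}_R$. Then \eqref{C2} holds on $[0,T]\times\R^d$, and $b\in L^p$ with $p:=2d+2$. Continue both solutions after $\tau$ by the drift-free equation. The inequality of Lemma \ref{occupation}, which uses only \eqref{C2}, applies to them. Together with \eqref{C1} for the stopped path and $\abs{b}^2\in L^{d+1}$, it shows that $\int_0^\tau\abs{\tilde B(t,X)}^2\dd t<\infty$ almost surely.

Take $\lambda$, $u$ and $m$ from Theorem \ref{PDE} and put $v(t,z):=z+u(t,z)$. On $[0,\tau]$,
$$\dd v(t,X(t))=\big(\lambda u(t,X(t))+Dv(t,X(t))\tilde B(t,X)\big)\dd t+(Dv\,\sigma)(t,X(t))\dd W(t),$$
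and likewise for $\hat X$. To see this, apply It\^o's formula to mollifications $u_n$ of $u$. The functions $u_n$ and $Du_n$ converge locally uniformly. The derivatives $\partial_tu_n$ and $D^2u_n$ converge in $L^p_{loc}$, so the integrals containing them converge in probability by Lemma \ref{occupation}.

Suppose that $X=\hat X$ up to $S\wedge\tau$, which is true for $S=0$. By \eqref{C3}, $\tilde B(t,X)=\tilde B(t,\hat X)$ up to $\tau':=(S+r_0)\wedge\tau$. The difference $Z(t):=v(t,X(t))-v(t,\hat X(t))$ satisfies $\abs{X-\hat X}\leq2\abs{Z}$. On $[0,\tau']$ it follows that $\dd Z=\alpha\dd t+\theta\dd W$ with
$$\abs{\alpha}\leq k\big(1+\abs{\tilde B(\cdot,X)}\big)\abs{Z},\qquad\norm{\theta}_{HS}\leq k\abs{Z},$$
where $k(t):=C\big(1+m(t,X(t))+m(t,\hat X(t))\big)$ for a constant $C$. Since $m^2\in L^{d+1}$, Lemma \ref{occupation} shows that
$$A(t):=\int_0^t\Big(2k\big(1+\abs{\tilde B(s,X)}\big)+k^2\Big)\dd s$$
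is finite on $[0,\tau']$. By It\^o's formula, $e^{-A}\abs{Z}^2$ stopped at $\tau'$ is a nonnegative local supermartingale starting at $0$, so it vanishes. Thus $X=\hat X$ up to $\tau'$, and finitely many such steps reach $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Fix $T>t$. On $[-r,T]$ write $X^x=\Phi(W)$ with a Borel map $\Phi$, and apply Proposition \ref{coupling} with $X=X^x$. All limits are taken as $y\to x$. By Lemma \ref{comparison} the pair $(X^y,W)$ has law $\mu^y$, so \eqref{tv} says that
\begin{equation}\label{transfer}
\E g(X^y,W)-\E g(Y,U)\to0\qquad\text{for every bounded Borel }g.
\end{equation}

We claim that $\Psi(U)\to\Psi(W)$ in probability for every Borel map $\Psi$ from $C([0,T],\R^d)$ to a separable Banach space. Given $\delta>0$, Lusin's theorem provides a compact set $\mathcal{K}$ with $\Prob(W\notin\mathcal{K})<\delta$ on which $\Psi$ is uniformly continuous. By \eqref{transfer}, eventually $\Prob(U\notin\mathcal{K})<\delta$ as well. Since $\sup_{s\leq T}\abs{U(s)-W(s)}^2\leq T\int_0^T\abs{h}^2\dd s\to0$ in probability, the claim follows.

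In particular $\Phi(U)\to X^x$ in probability, and we know that $Y\to X^x$ in probability. With $g(\omega,w):=1\wedge\norm{\omega-\Phi(w)}_T$, formula \eqref{transfer} gives
$$\E\big[1\wedge\norm{X^y-X^x}_T\big]=\E\big[1\wedge\norm{Y-\Phi(U)}_T\big]+o(1)\to0.$$
The second moment bound of Lemma \ref{moments} turns this into convergence in $L^\gamma$ for $\gamma<2$.

Finally, let $t>r$ and $f\in B_b(\Co)$, and put $\Psi(w):=f(\Phi(w)_t)$. For small $\eps$ we have $f(Y_t)=f(X^x_t)=\Psi(W)$. With $g(\omega,w):=\abs{f(\omega_t)-\Psi(w)}$, formula \eqref{transfer} and the claim give
$$\E\abs{f(X^y_t)-f(X^x_t)}=\E\abs{\Psi(W)-\Psi(U)}+o(1)\to0.\qedhere$$
\end{proof}

\appendix
\section{Appendix}

\begin{Theorem}[Krylov's Estimate]\label{Krylov}
Let $\dd Y=\beta\dd t+\theta\dd W$ be an It\^o process in $\R^d$ and $\tau$ a stopping time. Put $\mathsf{a}:=\E\int_0^\tau\norm{\theta}_{HS}^2\dd t$ and $\mathsf{b}:=\E\int_0^\tau\abs{\beta}\dd t$. Then every Borel function $f\geq0$ satisfies
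$$\E\int_0^\tau\big(\det\theta\theta^\top\big)^{\frac1{d+1}}f(t,Y(t))\dd t\leq N(d)\,(\mathsf{a}+\mathsf{b}^2)^{\frac{d}{2d+2}}\norm{f}_{L^{d+1}(\R_{\geq0}\times\R^d)}.$$
\end{Theorem}
\begin{proof}
This is due to Krylov \cite[Lemma 5.1]{Kr86}; see also \cite{GM} and \cite[Lemma 4.1]{Kr20}. Versions stopped at the exit from a ball give the one above by monotone convergence, since $N(d)$ does not depend on the radius.
\end{proof}

\begin{Theorem}\label{PDE}
Let \eqref{C2} hold, and let $b\in L^p([0,T]\times\R^d;\R^d)$ with $p>d+2$. There are $\lambda>0$ and $u:[0,T]\times\R^d\to\R^d$ such that $u$ and $Du$ are bounded and continuous, $\norm{Du}_{op}\leq\frac12$, the derivatives $\partial_tu$ and $D^2u$ lie in $L^p_{loc}$, and almost everywhere
$$\partial_tu+\tfrac12\sum_{i,j}(\sigma\sigma^\top)^{ij}\partial_i\partial_ju+Du\,b+b=\lambda u.$$
For each $R>0$ there is a nonnegative $m\in L^p([0,T]\times\R^d)$ such that, for almost every $t$ and all $z,z'\in\mathcal{B}_R$,
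$$\norm{Du(t,z)-Du(t,z')}_{op}\leq\abs{z-z'}\big(m(t,z)+m(t,z')\big).$$
\end{Theorem}
\begin{proof}
The first part is \cite[Theorem 3.1]{XXZZ} with $q=p$, time reversed and $\lambda$ large, combined with the Sobolev embedding and \cite[Lemma 10.2]{KR}. For the second part, let $\chi$ be a smooth compactly supported function equal to $1$ on $\mathcal{B}_R$. Take for $m(t,\cdot)$ a suitable multiple of the Hardy--Littlewood maximal function of $\abs{D(\chi Du)(t,\cdot)}$; it lies in $L^p$ by the maximal theorem. The stated inequality holds at Lebesgue points \cite{BH}, hence everywhere, because $Du$ is continuous.
\end{proof}

\end{document}
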